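\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ts}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Logarithmic vanishing theorems on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the K\"ahler hypothesis can be removed from the logarithmic vanishing theorem of Huang, Liu, Wan and Yang for $k$-positive line bundles. The theorem holds on all manifolds in Fujiki's class $\mathcal C$ and on all compact complex threefolds. For $k=1$ it holds in every dimension under a mild cohomological condition, for instance $b_1=0$. It fails on some compact complex $n$-fold exactly when $n\geq4$ and $1\leq k\leq n-2$.
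\end{abstract}
\maketitle

\section{Introduction}

The Akizuki--Kodaira--Nakano vanishing theorem was extended to partially positive line bundles by Girbau \cite{Gi}, and to logarithmic forms by Norimatsu \cite{No}. Huang, Liu, Wan and Yang \cite{HLWY} proved a common generalization which allows a real boundary and a nef twist.

We fix the following data. Let $X$ be a connected compact complex manifold of dimension $n$, let $D=\sum D_i$ be a simple normal crossing divisor, and let $\Delta=\sum a_iD_i$ with $a_i\in[0,1]$. Let $L$ be a nef line bundle. Let $N$ be a line bundle such that $N+\Delta$ is $k$-positive, where $0\leq k\leq n-1$. This means that $N+\Delta$ has a curvature form $\theta\geq0$ with $\dim_\C\ker\theta\leq k$ everywhere. The main theorem of \cite{HLWY} says that, if $X$ is \emph{K\"ahler}, then
\begin{equation}\label{V}
H^q(X,\Omega^p_X(\log D)\ts L\ts N)=0\quad\text{for any } p+q\geq n+k+1.
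\end{equation}

Later work treats $q$-ample divisors \cite{LWY}, algebraic proofs \cite{AMPW}, weakly pseudoconvex manifolds \cite{Zo}, singular metrics \cite{Wa} and numerical hypotheses \cite{LMPQZ,Zh}, in the K\"ahler or projective setting. On Hermitian manifolds the Bochner formula contains torsion terms; see \cite{DiP,Po} for vanishing theorems in that setting under different hypotheses.

For $k=0$ the K\"ahler hypothesis is automatic. For $k\geq1$ it is a real restriction, and in this paper we ask whether it is needed. Our first main result is

\begin{theorem}\label{main}
The vanishing \eqref{V} holds in each of the following cases.
\begin{enumerate}
\item $X$ is in Fujiki's class $\mathcal C$, that is, bimeromorphic to a compact K\"ahler manifold.
\item $n\leq3$.
\item $k=1$, and at least one of the following holds:
\[
b_1(X)=2\dim H^0(X,d\sO_X),\qquad [\theta]^{n-1}\neq0\text{ in }H^{2n-2}(X,\R),\qquad c_n(X)\neq0.
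\]
\item $\theta$ has constant rank, and some Hermitian metric $\omega$ satisfies $d\omega(u,v,\cdot)=0$ for all $u,v\in\ker\theta$.
\end{enumerate}
\end{theorem}

Case (1) contains the theorem of \cite{HLWY}. Case (4) applies, for example, to pull-backs of ample line bundles to principal torus bundles. The second main result settles the question for every pair $(n,k)$.

\begin{theorem}\label{main2}
The vanishing \eqref{V} holds for all data as above on all compact complex $n$-folds if and only if $n\leq3$ or $k\in\{0,n-1\}$. There are counterexamples with $D=0$ and $L=\sO_X$
\begin{enumerate}
\item for $2\leq k\leq n-2$, in every bidegree $(p,q)\neq(n,n)$ with $p,q\leq n$ and $p+q\geq n+k+1$;
\item for $k=1$ and $n\geq4$, in bidegree $(n-2,4)$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main} has three steps.
\begin{enumerate}
\item[(a)] We prove a vanishing criterion which tolerates small torsion and whose hypotheses are open. Together with blow-ups and a theorem of J.~Liu \cite{Liu} on the $J$-equation, it gives cases (1) and (4).
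\item[(b)] If $k=1$ and $X$ is not Moishezon, we show that $\ker\theta$ is a holomorphic Riemannian foliation. The torsion can then be made small unless a certain class in $H^1(X,\R)$ is nonzero. This gives (3).
\item[(c)] On a threefold that class may be nonzero. We show that a counterexample would be a basic $1$-form, and exclude it by studying the transverse Killing fields.
\end{enumerate}

A first consequence is a logarithmic Girbau theorem.

\begin{corollary}\label{c1}
Let $N$ be a $k$-positive line bundle and let $L$ be nef. Then \eqref{V} holds for every simple normal crossing divisor $D$ if $X$ is Moishezon or a threefold. For $k=1$ it also holds if $X$ is simply connected or satisfies the $\p\bp$-lemma.
\end{corollary}

The Kawamata--Viehweg type theorem of \cite{HLWY} extends as well.

\begin{corollary}\label{c2}
Suppose that $X$ is in class $\mathcal C$ or that $n\leq3$. Let $F$ be a line bundle such that $F-\sum c_iD_i$ is $k$-positive, with $c_i\in\R$. Then
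\[
H^q\Big(X,\Omega^p_X(\log D)\ts F\ts\sO_X\big(-\textstyle\sum(1+\lfloor c_i\rfloor)D_i\big)\Big)=0\quad\text{for } p+q\geq n+k+1.
\]
\end{corollary}

\noindent\textbf{Remark.} Vanishing in bidegree $(n,n)$ always holds (see Section 5). So for $k\neq1$, Theorem \ref{main2} also determines the bidegrees in which \eqref{V} holds on every compact complex manifold. For $k=1$ and $n\geq4$ we have not determined these bidegrees.

\section{Preliminaries}

\subsection{Positivity}
We write $\Theta=-\ddb\log h$ for the curvature form of a smooth metric on a line bundle. A curvature form of $F+\Delta$ is a form $\Theta(F)+\sum a_i\Theta(D_i)$. The metrics on the $\sO(D_i)$ can be prescribed, by adjusting the metric on $F$. A line bundle is nef if for every $\eps>0$ it has a curvature form $\geq-\eps\omega$, where $\omega$ is a fixed Hermitian metric. By \cite{Ga}, every positive definite $(n-1,n-1)$-form becomes $\p\bp$-closed after multiplication by a positive function.

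\subsection{Blow-ups}
Let $C\subset X$ be a connected closed submanifold of codimension $c\geq1$. Suppose that locally $C$ and the $D_i$ are defined by the vanishing of coordinates from one coordinate system. We then call the blow-up $\pi:X'\to X$ of $C$ \emph{admissible}, and put $E=\pi^{-1}(C)$ and $D'=\pi^{-1}(D\cup C)$. After finitely many admissible blow-ups, any nonzero coherent ideal becomes the ideal of a divisor supported in the new boundary \cite{BM}. In particular, a manifold in class $\mathcal C$ becomes K\"ahler after admissible blow-ups \cite[\S3]{DP}. Submanifolds of a manifold in class $\mathcal C$ are in class $\mathcal C$ \cite{Fu}.

The next lemma is of a standard kind.

\begin{lemma}\label{blow}
Let $r$ be the number of components of $D$ containing $C$.
\begin{enumerate}
\item If $0\leq j\leq r-1$, then $R\pi_*\big(\Omega^p_{X'}(\log D')(jE)\big)=\Omega^p_X(\log D)$.
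\item If $r=0$, then $R\pi_*\big(\Omega^p_{X'}(\log D')(-E)\big)$ is the kernel of the restriction $\Omega^p_X(\log D)\to\Omega^p_C(\log D|_C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are local.

(1) We use induction on $c-r$. If $c=r$, then $\Omega^p_{X'}(\log D')=\pi^*\Omega^p_X(\log D)$, and $R\pi_*\sO(jE)=\sO$ for $0\leq j\leq c-1$. If $c>r$, take a coordinate hyperplane $H\supset C$ not contained in $D$, with strict transform $H'$. Twist the residue sequence
\[
0\to\Omega^p_{X'}(\log D')\to\Omega^p_{X'}(\log (D'+H'))\to\Omega^{p-1}_{H'}(\log D'|_{H'})\to0
\]
by $jE$. By induction, $R\pi_*$ turns its last map into the residue map along $H$. That map is surjective with kernel $\Omega^p_X(\log D)$.

(2) This is clear for $c=1$. For $c>1$ choose $H$ as above, so that $\pi^*H=H'+E$, and consider
\[
0\to\Omega^p_{X'}(\log (D'+H'))(-\pi^*H)\to\Omega^p_{X'}(\log D')(-E)\to\Omega^p_{H'}(\log D'|_{H'})(-E)\to0.
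\]
By (1), the first term gives the kernel of restriction from $X$ to $H$. By induction on $c$, the third gives the kernel of restriction from $H$ to $C$. The claim follows.
\end{proof}

\subsection{K\"ahler currents with bounded trace}
We use the following combination of Theorems 1.1 and 1.3 of \cite{Liu}.

\begin{lemma}[J.~Liu]\label{liu}
Let $\chi$ be a K\"ahler form and $\beta$ a K\"ahler class on $X$, and let $c>n\beta^{n-1}[\chi]/\beta^n$. Then there are a K\"ahler current $T\in\beta$ and a composition $\pi$ of blow-ups with smooth centres such that $\pi^*T=S+2\pi[E]$. Here $E$ is an effective $\R$-divisor, and $S$ is a smooth closed semipositive form with $S>0$ and $\tr_S\pi^*\chi\leq c$ almost everywhere.
\end{lemma}

\subsection{Foliations}
Let $\F$ be an oriented and transversely oriented foliation of a closed manifold. A form is \emph{horizontal} if its contractions with $T\F$ vanish. It is \emph{basic} if its differential is horizontal too. We need four known facts.

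\smallskip
\noindent(F1) \cite{Co,Can} Let the leaves be surfaces, let $\nu$ be a basic transverse volume form, and put $e=\int e(T\F)\wedge\nu$. If no leaf is a sphere, then $e\leq0$. If all leaves are conformally hyperbolic, then $e<0$.

\smallskip
\noindent(F2) \cite{Al} Let $\F$ be Riemannian, with a bundle-like metric and mean curvature form $\kappa$. The $L^2$ projection $\kappa_b$ of $\kappa$ to the basic forms is smooth and closed. If $\kappa_b$ is not exact, then every basic form of top degree is exact.

\smallskip
\noindent(F3) \cite{AK} In the same setting, consider a Hermitian vector bundle with a flat unitary connection along the leaves. Every smooth section orthogonal to the leafwise parallel sections is a $C^\infty$ limit of sections $\Delta_\F f$, where $\Delta_\F$ is the leafwise Laplacian.

\smallskip
\noindent(F4) \cite{Mo,Car} Let $\F$ be transversely parallelizable. The leaf closures $Z$ are the fibres of a fibre bundle. There is a local system of Lie algebras of transverse fields, with stalk $\g$, which commute with the parallelism and frame $TZ/T\F$. The universal cover of $Z$ is a fibre bundle over the simply connected group of $\g$, with the lifted leaves as fibres. This fibration is equivariant for a homomorphism from $\pi_1(Z)$ to that group. Its image is dense, its kernel is the fundamental group of a leaf, and its adjoint action is the monodromy of $\g$ along $Z$. If the leaves have polynomial growth, then $\g$ is nilpotent.

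\section{A Bochner-type criterion}

We treat the boundary by passing to an orbifold, an idea used by Matsuki and Olsson \cite{MO}. Let $F$ be a line bundle, and suppose that $a_i=b_i/\ell$ with integers $0<b_i<\ell$. Let $\X$ be the orbifold with charts $z_i=\zeta_i^\ell$ along $D_i=\{z_i=0\}$. Let $G$ be the orbifold line bundle $F\ts\sO(\sum b_i\{\zeta_i=0\})$.

The invariant expressions $\zeta_i^{\ell j}$ and $\zeta_i^{\ell j}d\zeta_i/\zeta_i$ have a pole of order at most $b_i$ exactly when $j\geq0$. Hence
\begin{equation}\label{orb}
H^q(\X,\Omega^p_\X\ts G)\cong H^q(X,\Omega^p_X(\log D)\ts F).
\end{equation}
Elliptic theory, harmonic forms and Serre duality are available on $\X$ \cite{Ba}.

Let $s_i$ be the defining section of $D_i$, and put $\psi=\sum|s_i|^{2/\ell}$. This function is smooth on $\X$, and
\begin{equation}\label{psi}
\ddb\psi=\sum i\langle\nabla s_i^{1/\ell},\nabla s_i^{1/\ell}\rangle-\frac1\ell\sum|s_i|^{2/\ell}\,\Theta(D_i).
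\end{equation}
The first sum is semipositive, and it is positive on the kernel of the differential of $\X\to X$.

\begin{theorem}\label{crit}
There is a constant $\eta_n>0$ with the following property. Let $\rho$ be a curvature form of $F+\Delta$, where $a_i\in[0,1]$. Suppose that $\chi\geq0$ is a smooth $(1,1)$-form such that
\[
\omega:=\rho+\chi>0,\qquad \tr_\omega\chi<k+\tfrac12,\qquad |d\chi|_\omega<\eta_n.
\]
Then $H^q(X,\Omega^p_X(\log D)\ts F)=0$ for any $p+q\geq n+k+1$.
\end{theorem}

\begin{proof}
The hypotheses are open, so we may assume that $a_i\in\Q\cap(0,1)$. By \eqref{psi}, for small $t>0$ the form $\omega'=\omega+t\,\ddb\psi$ is a Hermitian metric on $\X$, and $\omega'\geq(1-Ct)\omega$. So the bounds on $\chi$ also hold with respect to $\omega'$. Moreover $\rho'=\omega'-\chi$ is a curvature form of $G$, and $d\omega'=d\chi$.

Let $\lambda_j\geq0$ be the eigenvalues of $\chi$ with respect to $\omega'$. On a monomial $dz_I\wedge d\bar z_J$ of type $(p,q)$, the operator $[\rho',\Lambda]$ has eigenvalue
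\[
p+q-n-\sum_{j\in I\cap J}\lambda_j+\sum_{j\notin I\cup J}\lambda_j>\tfrac12.
\]
Let $u$ be a harmonic $G$-valued $(p,q)$-form, and put $\tau=[\Lambda,\p\omega']$. The Hermitian Bochner--Kodaira identity \cite[Chapter VII, \S1]{De} gives
\begin{align*}
0&=\|D'u\|^2+\|D'^*u\|^2+([\rho',\Lambda]u,u)+(D'u,\tau u)+(\tau^*u,D'^*u)\\
&\geq\big(\tfrac12-C_n\eta_n^2\big)\|u\|^2,
\end{align*}
where $C_n$ depends only on $n$. For small $\eta_n$ we get $u=0$, and \eqref{orb} finishes the proof.
\end{proof}

The next corollary contains Theorem \ref{main}(4).

\begin{corollary}\label{adiab}
Suppose that $\theta$ has constant rank, and that for every $\eta>0$ there is a Hermitian metric $\omega$ with
\[
|d\omega(u,v,w)|\leq\eta\,|u|_\omega|v|_\omega|w|_\theta\qquad(u,v\in\ker\theta,\ w\in TX).
\]
Then \eqref{V} holds.
\end{corollary}

\begin{proof}
Fix a small $\eta$ and the corresponding $\omega$. Take $\chi=\eps\omega$ and $\rho=\theta+\Theta(L)$, where $\Theta(L)\geq-\eps^2\omega$. Then $\rho+\chi\geq(1-\eps)(\theta+\eps\omega)$, so the trace of $\chi$ is at most $k+O(\eps)$.

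Split $TX$ into $\ker\theta$ and its $\omega$-orthogonal complement. The component of $d\chi$ with three arguments in $\ker\theta$ is zero. With respect to $\theta+\eps\omega$, the component with two such arguments has norm at most $C_n\eta$, and the others are $O(\eps^{1/2})$. So Theorem \ref{crit} applies for small $\eps$.
\end{proof}

\section{Logarithmic vanishing theorems}

\subsection{Manifolds in class $\mathcal C$}
We use nefness to shrink a fixed divisor and then argue by induction on the dimension. For projective varieties, compare \cite[Proposition 3.1]{Zh}.

\begin{theorem}[=Theorem \ref{main}(1)]\label{fujiki}
If $X$ is in class $\mathcal C$, then \eqref{V} holds.
\end{theorem}

\begin{proof}
We allow any $k\geq0$. The condition $\dim\ker\theta\leq k$ then passes to submanifolds. If $a_1=0$, the residue sequence along $D_1$ reduces \eqref{V} to the same statement for $(X,D-D_1)$ and for $D_1$. So we may assume that all $a_i\in(0,1]$. In this case we prove \eqref{V} by induction on $n$, under a weaker hypothesis: $\theta\geq0$ on $X$, and $\dim\ker\theta\leq k$ on $X\setminus D$. The case $n=0$ is trivial.

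For an admissible blow-up, put $j=\lceil\operatorname{mult}_C\Delta\rceil-1$ and
\[
N'=\pi^*N+jE,\qquad \Delta'=\pi^*\Delta-jE,\qquad L'=\pi^*L.
\]
The coefficients of $\Delta'$ along $D'$ lie in $(0,1]$, and the new data satisfy the weaker hypothesis. If $C\subset D$, the cohomology groups are unchanged, by Lemma \ref{blow}(1). If $C\not\subset D$, then $j=-1$, and by Lemma \ref{blow}(2) vanishing on $X'$ and on $C$ implies vanishing on $X$. By induction it therefore suffices to prove \eqref{V} after any sequence of admissible blow-ups. In particular we may assume that $X$ has a K\"ahler form $\omega$.

The class $\alpha=[\theta]+2\pi c_1(L)$ is nef. For small $\eps>0$,
\[
v(\eps):=\int_X(\alpha+\eps[\omega])^n\geq\int_X(\theta+\eps\omega)^n\geq c\,\eps^k,\qquad c>0.
\]
So the polynomial $v$ vanishes to order at most $k$ at $0$. Fix $\eps$ with $\eps v'(\eps)/v(\eps)<k+\frac13$. Apply Lemma \ref{liu} with $\chi=\eps\omega$, $\beta=\alpha+[\chi]$ and the constant $k+\frac13$.

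Dominate the resulting modification by a sequence $\pi:X'\to X$ of admissible blow-ups, chosen so that the divisor $E$ of that lemma pulls back into $D'$. The class $\pi^*\beta$ minus a suitable effective exceptional divisor is K\"ahler. Taking a convex combination with this class, we obtain
\[
\pi^*\beta=[S]+2\pi[E],\qquad \tr_S\pi^*\chi<k+\tfrac12,
\]
where now $S$ is a K\"ahler form and $E\geq0$ is supported in $D'$.

Fix $t\in(0,1)$ so small that $\Delta'-tE$ has coefficients in $[0,1]$. Choose a smooth form $\gamma\in\pi^*\alpha$ with $\gamma\geq-\delta S$. By the $\p\bp$-lemma,
\[
\rho=t(S-\pi^*\chi)+(1-t)\gamma
\]
is a curvature form of $L'+N'+\Delta'-tE$. Moreover $\rho+t\pi^*\chi\geq(t-\delta)S$. For small $\delta$, Theorem \ref{crit} applies with the closed form $t\pi^*\chi$.
\end{proof}

\subsection{The case $k=1$}
Put $m=n-1\geq1$. By Theorem \ref{fujiki}, only non-Moishezon manifolds remain to be treated.

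\begin{proposition}\label{fol}
Suppose that $k=1$ and that $X$ is not Moishezon. Then $\theta$ has constant rank $m$, and $\ker\theta$ defines a holomorphic foliation $\F$ by curves. Moreover
\begin{equation}\label{deg}
\int_Xc_1(M)\wedge\theta^m=0\quad\text{for every holomorphic line bundle }M.
\end{equation}
\end{proposition}

\begin{proof}
For small $|t|$ the form $\theta+t\Theta(M)$ has at least $m$ positive eigenvalues everywhere. Suppose that its top power has positive integral. Both properties persist after a rational approximation of $t$ and the $a_i$. The holomorphic Morse inequalities \cite{De85} then give a big line bundle, which is impossible. Hence $\theta^n=0$ and \eqref{deg} holds. Since $\theta$ is closed, its kernel defines a smooth foliation $\F$ by complex curves.

The following computation goes back to Bedford and Burns \cite{BB}. Choose coordinates $(z,w)$ in which a given leaf is $\{z=0\}$. Write $\theta=\ddb\varphi$ and $g=(\varphi_{z_i\bar z_j})$. We have $\varphi_{w\bar w}=\varphi_{w\bar j}g^{\bar ji}\varphi_{i\bar w}$, and $\varphi_{i\bar w}=0$ on the leaf. Applying $\p_{z_a}\p_{\bar z_b}$ and taking the trace, we find on the leaf
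\[
\p_w\p_{\bar w}\log\det g=g^{\bar ba}g^{\bar ji}\varphi_{ia\bar w}\,\overline{\varphi_{jb\bar w}}=:B\geq0.
\]
So the determinant of $Q=TX/T\F$ has curvature $-B\,i\,dw\wedge d\bar w$ along the leaf. The bundle $T\F$ is spanned by $\p_w-\varphi_{w\bar j}g^{\bar ji}\p_{z_i}$, so it is holomorphic wherever $B\equiv0$.

By \eqref{deg} for $K_X$, we have $\int c_1(T\F)\wedge\theta^m=-\int c_1(Q)\wedge\theta^m\geq0$, with equality only if $B\equiv0$. If no leaf is a sphere, (F1) gives equality.

Otherwise, let $U$ be the union of the spherical leaves. It is open by Reeb stability. On such a leaf $Q$ is flat as a real symplectic bundle, so it has degree zero and $B=0$. Thus $\F|_U$ is holomorphic, and hence Riemannian for the transverse metric $\theta$. It remains to show that $U$ is closed.

Let $x_t$, $0\leq t\leq1$, be a smooth path lying in $U$ for $t<1$, and let $S_t$ be the leaf through $x_t$. Fix a Hermitian metric on $X$. Transport orthogonal to the leaves gives diffeomorphisms $S_0\to S_t$ for $t<1$. Their speed is bounded, because it is constant along each leaf when measured by $\theta$. The second fundamental forms of the leaves are bounded, so these maps are uniformly bi-Lipschitz. They converge to a local homeomorphism $S_0\to S_1$. Hence $S_1$ is a sphere, and $U=X$.
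\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
We may assume that $X$ is not Moishezon. Choose a Hermitian metric $\omega=\theta+\omega_\F$ with $\omega_\F\geq0$ of rank one. It is bundle-like for $\F$. By Rummler's formula its mean curvature form is $\kappa=-d\omega(e,Je,\cdot)$, where $e\in T\F$ is a unit vector. If $h$ is a basic function, replacing $\omega_\F$ by $\exp(h)\,\omega_\F$ subtracts $dh$ from both $\kappa$ and $\kappa_b$.

\emph{Step 1: if $\kappa_b$ is exact, then \eqref{V} holds.} A primitive of $\kappa_b$ is basic, so we may assume that $\kappa_b=0$. For a horizontal $(1,0)$-form $f$, put
\[
\omega_f=\omega+\bp f+\p\bar f+C\theta .
\]
This form agrees with $\omega$ on $T\F$, and it is positive for large $C$. In a holomorphic foliation chart $(z,w)$, write $f=\sum f_jdz_j$. Then $\p\bp f(\p_w,\p_{\bar w},\p_{z_j})=\p_w\p_{\bar w}f_j$. So the real horizontal form $d\omega_f(e,Je,\cdot)$ has $(1,0)$-part $-\kappa^{1,0}+c\,\Delta_\F f$, for a constant $c\neq0$. By (F3) this can be made uniformly as small as we wish. Corollary \ref{adiab} applies.

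\emph{Step 2: each of the three conditions makes $\kappa_b$ exact.} Suppose that $\kappa_b$ is not exact. By (F2), the basic forms $\theta^m$ and $c_m(Q,\theta)$ are exact. Hence $[\theta]^m=0$ and $c_n(X)=c_1(T\F)c_m(Q)=0$.

Suppose also that $b_1(X)=2\dim H^0(X,d\sO_X)$. Then $\kappa_b=\beta+dh$, where $\beta$ is the real part of a closed holomorphic $1$-form. The form $dJdh=dJ\kappa_b$ is basic, so $\int h\,dJdh\wedge\theta^m=0$. Integration by parts shows that $h$ is basic. We may therefore assume that $\kappa_b=\beta$. Since $J\beta$ is closed,
\[
0=\int_XJ\beta\wedge d\omega\wedge\theta^{m-1}=-\int_XJ\beta\wedge\kappa\wedge\omega_\F\wedge\theta^{m-1}.
\]
The last integral is a nonzero multiple of $(\beta,\kappa)=\|\beta\|^2$. So $\beta=0$, a contradiction.
\end{proof}

\section{Vanishing on threefolds}

In any dimension, the bundle $L+N+D=L+(N+\Delta)+(D-\Delta)$ has positive degree for a Gauduchon metric. Its dual has no nonzero section, so \eqref{V} holds in bidegree $(n,n)$. This settles the case $k=n-1$. If $k=0$, then $X$ is K\"ahler. Thus Theorem \ref{main}(2) reduces to

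\begin{theorem}\label{three}
If $n=3$ and $k=1$, then \eqref{V} holds.
\end{theorem}

The proof occupies this section. We assume that $X$ is not Moishezon, and use the foliation $\F$ of Proposition \ref{fol}.

\subsection{Metrics with basic curvature}
For any Hermitian metric $\omega$, the $(2,2)$-form $\omega\wedge\theta$ is positive definite.

\begin{lemma}\label{index}
Let $\beta$ be a $(1,1)$-form with $\beta\wedge\omega\wedge\theta=0$. Then $\beta\wedge\bar\beta\wedge\theta\leq0$. Where equality holds, $\beta$ is horizontal and $\beta\wedge\theta=0$.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is real, $\theta=\operatorname{diag}(1,1,0)$ and $\omega=\operatorname{diag}(\lambda_1,\lambda_2,1)$. The hypothesis says that $\beta_{1\bar1}+\beta_{2\bar2}=-(\lambda_1+\lambda_2)\beta_{3\bar3}$. The form $\beta^2\wedge\theta$ is a positive multiple of $(\beta_{1\bar1}+\beta_{2\bar2})\beta_{3\bar3}-|\beta_{1\bar3}|^2-|\beta_{2\bar3}|^2$.
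\end{proof}

For background on the uniformization of parabolic leaves used in the next proof, see \cite{Gh}.

\begin{lemma}\label{basic}
The bundles $T\F$, $\sO(D_i)$ and $L$ have metrics with basic curvature. For these metrics the functions $|s_i|^2$ are basic, and we can arrange that $\Theta(L)\geq-\theta/2$.
\end{lemma}

\begin{proof}
\emph{Step 1: a line bundle $M$ with $\int c_1(M)^2\wedge\theta\geq0$ has a metric with basic curvature.} Rescale $\omega$ so that $\p\bp(\omega\wedge\theta)=0$. The operator $f\mapsto\ddb f\wedge\omega\wedge\theta$ then maps onto the top forms of integral zero. So there are a metric on $M$ and a constant $c$ such that $\beta=\Theta(M)-c\theta$ satisfies $\beta\wedge\omega\wedge\theta=0$. By \eqref{deg}, $\int\beta^2\wedge\theta\geq0$. By Lemma \ref{index}, the closed form $\beta$ is horizontal.

Step 1 applies whenever $M$ has basic holomorphic transition functions, by Bott's argument. Indeed, $M$ then has a connection whose curvature lies in the ideal generated by the transverse differentials $dz_1,dz_2$. So does $\theta$, and the cube of this ideal is zero.

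\emph{Step 2: the bundle $T\F$.} Let $\tilde S$ be the universal cover of a leaf. The normal exponential map of a bundle-like metric gives a local diffeomorphism $B\times\tilde S\to X$, where $B$ is a small ball in the normal space. It maps each $\{z\}\times\tilde S$ onto a leaf as a universal covering. The induced conformal structures on $\tilde S$ have Beltrami coefficients which are uniformly small and have uniformly bounded derivatives in $z$. Hence the universal covers of all leaves have the same conformal type. By (F1), and \eqref{deg} for $T\F$, they are isomorphic to $\C$.

Pull back the complex structure to $B\times\tilde S$. The projection to $B$ is holomorphic for a complex structure on $B$. After shrinking $B$, take two disjoint holomorphic sections. Let $w:B\times\tilde S\to\C$ be the function which uniformizes each fibre and equals $0$ and $1$ on these sections. By Ahlfors and Bers \cite{AB}, $w$ is smooth, and its first derivatives in $z$ at $z=0$ are $O(|w|\log|w|)$ as $w\to\infty$.

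We have $\bp w=\sum h_jd\bar z_j$, where the $h_j$ are holomorphic on the fibres and vanish on the two sections. At $z=0$ the tangent spaces of the slices $B\times\{\mathrm{pt}\}$ are complex, so $h_j=O(|w|\log|w|)$ there. Thus $h_j$ is affine in $w$ on the central fibre, and therefore zero. Any fibre can be taken as the central one, so $w$ is holomorphic.

We obtain holomorphic foliation charts with transitions $w'=a(z)w+b(z)$. Hence Step 1 applies to $T\F$.

\emph{Step 3: the divisors.} By \eqref{deg}, $\int_{D_i}\theta^2=0$. So $D_i$ is a union of leaves and has basic local equations, and Step 1 applies. The function $|s_i|^2$ is then bounded and subharmonic on leaves covered by $\C$. Hence it is basic.

\emph{Step 4: the bundle $L$.} Let $\Theta_\eps\geq-\eps\omega$ be curvature forms of $L$. Then $\int(\Theta_\eps+\eps\omega)^2\wedge\theta\geq0$, and $\int\Theta_\eps\wedge\omega\wedge\theta$ does not depend on $\eps$. Letting $\eps\to0$, we see that Step 1 gives a basic curvature form $\rho$.

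Write $\Theta_\eps=\rho+\ddb f$, and let $f^*(x)$ be the supremum of $f$ on the leaf through $x$. Fix finitely many holomorphic transversals meeting all leaves. On them $\omega\leq C\theta$, with $C$ independent of $\eps$. The holonomy maps are holomorphic isometries preserving $\rho$, and they are defined on balls of a uniform radius. So $f^*$ is locally the supremum of a uniformly Lipschitz family of $(\rho+C\eps\theta)$-plurisubharmonic functions. It is therefore itself Lipschitz and $(\rho+C\eps\theta)$-plurisubharmonic.

Now smooth $f^*$ by convolution, using the exponential map of the transverse K\"ahler metric $\theta$. This operation commutes with holonomy, and it loses an arbitrarily small amount of positivity \cite[\S8]{De82}. For small $\eps$ we obtain the required metric.
\end{proof}

\subsection{Reduction to basic forms}
Use these metrics, and move the $a_i$ slightly into $\Q\cap(0,1)$. Form the orbifold $\X$ and the line bundle $G$ of Section 3, with $F=L\ts N$. The foliation lifts to $\X$. The function $\psi$ is basic, so by \eqref{psi} the bundle $G$ has a basic curvature form which is positive transversally to $\F$. \emph{From now on $\theta$ denotes this form on $\X$.} By Lemma \ref{basic}, the leaves carry a smooth family of complete flat metrics.

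Suppose that Theorem \ref{three} fails. By \eqref{orb} and Serre duality, there is a $G^{-1}$-valued form $u$ of type $(1,0)$ or $(0,1)$ which is $\bp$-closed and has nonzero Dolbeault class. Put $T=i\{u,u\}$, where $\{\cdot,\cdot\}$ is the Hermitian pairing of forms. We use Siu's $\p\bp$-Bochner method \cite{Siu}.

\begin{lemma}\label{ubasic}
The form $u$ can be chosen basic. Then $\ddb T$ is a nonzero basic $(2,2)$-form which is either everywhere $\geq0$ or everywhere $\leq0$.
\end{lemma}

\begin{proof}
Fix a Hermitian metric $\omega$ on $\X$. The operator $\phi\mapsto D'\bp\phi\wedge\omega\wedge\theta$ on sections of $G^{-1}$ is elliptic of index zero. An element of its kernel satisfies $\ddb|\phi|^2\wedge\omega\wedge\theta\geq|\phi|^2\omega\wedge\theta^2$, so it vanishes by the maximum principle. Thus the operator is onto. In type $(0,1)$ we may therefore assume that $D'u\wedge\omega\wedge\theta=0$.

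Since $\bp u=0$ and $G^{-1}$ has curvature $-\theta$,
\begin{equation}\label{ddT}
\ddb T=\{D'u,D'u\}+\theta\wedge T.
\end{equation}
Multiply by $\theta$ and integrate over $\X$. The left side gives zero. On the right, both integrands are $\geq0$ in type $(1,0)$. By Lemma \ref{index}, both are $\leq0$ in type $(0,1)$. So both vanish, which means that $u$ and $D'u$ are horizontal. Hence $u$ is basic.

In type $(0,1)$ we also get $D'u\wedge\theta=0$, so $\{D'u,D'u\}\leq0$. In either type, the two terms on the right of \eqref{ddT} have the same sign, and the second is not identically zero.
\end{proof}

\subsection{Transverse Killing fields}
Let $\hat X\to\X$ be the principal $U(2)\times U(1)$-bundle of transverse unitary frames and unit vectors of $G$. It is a compact manifold, because the local groups of $\X$ act faithfully on the transversals. The lifted foliation is transversely parallelizable, with complete flat leaves. By (F4), its leaf closures are the fibres of a bundle $\hat X\to\hat W$, and its Lie algebra $\g$ is nilpotent.

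On the orbifold universal cover $\tilde\X$, each $\xi\in\g$ is a transverse holomorphic Killing field together with a lift to $G$ preserving the metric and the connection. These fields annihilate the basic functions on $\hat X$, and hence they annihilate $u$. Since $u\neq0$, no nonzero element of $\g$ projects to the zero field on $\tilde\X$.

Define $\mu:\tilde\X\to\g^*$ by $\nabla_\xi-\mathcal L_\xi=\frac i2\mu_\xi$ on $G$. This moment map is equivariant for the linear monodromy action of $\pi_1(\X)$, and
\begin{equation}\label{mom}
d\mu_\xi=2\iota_\xi\theta,\qquad\theta(\xi,\xi')=0\ \text{ whenever }[\xi,\xi']=0.
\end{equation}

\begin{lemma}\label{abel}
The algebra $\g$ is abelian, and $r=\dim\g\leq2$.
\end{lemma}

\begin{proof}
Take a point at which the $\g$-orbit has maximal dimension, and suppose that $\xi$ vanishes there. Then $\operatorname{ad}\xi$ is skew-symmetric for the inner product on $\g$ given by evaluation at a frame over this point. It is also nilpotent, so $\xi$ is central. The derivative of $\xi$ therefore vanishes on the tangent space of the orbit. By maximality it also vanishes on the normal space. So $\xi=0$. Thus generic orbits have dimension $r$ in the four-dimensional transversal.

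By \eqref{mom}, the centre of $\g$ is $\theta$-orthogonal to the orbits. Hence $r\leq3$, and $r\leq2$ if $\g$ is abelian. It remains to exclude the Heisenberg algebra.

In that case, by (F4), a leaf closure $Z$ is a closed aspherical $5$-manifold. Its fundamental group is an extension of a dense subgroup $\Lambda$ of the Heisenberg group by a free abelian group of rank at most two. So $\pi_1(Z)$ is polycyclic of Hirsch length $5$, and $\Lambda$ has Hirsch length at most $5$.

The image of $\Lambda$ in the abelianization $\R^2$ is dense, so it has rank at least $3$. If the rank is $3$, Kronecker's theorem shows that the three $2\times2$ determinants of a basis are linearly independent over $\Q$. The commutator subgroup of $\Lambda$ then has rank $3$. If the rank is at least $4$, we use that the commutator subgroup is dense in the centre, and so has rank at least $2$. Either way the Hirsch length is at least $6$, a contradiction.
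\end{proof}

We may pass freely to finite orbifold covers of $\X$. This changes neither $\g$ nor the nonvanishing of the class of $u$. In particular we assume that the character $\delta$ by which $\pi_1(\X)$ acts on $\bigwedge^r\g$ is positive.

\begin{lemma}\label{delta}
The character $\delta$ is nontrivial, and no nonzero $\xi\in\g$ transforms by $\delta$. In particular $r=2$.
\end{lemma}

\begin{proof}
Fix a basis $\xi_1,\dots,\xi_r$ of $\g$. Let $\nu$ be the volume form of the fibres of $\hat X\to\X$, extended by the connection. Let $\Psi$ be a basic $\g$-invariant $4$-form on $\tilde\X$ which transforms by $\delta^{-1}$. Then $\iota_{\xi_1}\cdots\iota_{\xi_r}(\Psi\wedge\nu)$ descends to a top form on $\hat W$. Write $\oint\Psi$ for its integral. With the right orientation, $\oint$ is positive on nonzero forms $\Psi\geq0$. Since $\g$ is abelian, Stokes' theorem gives $\oint d\Phi=0$ for $3$-forms $\Phi$ of the same kind.

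There is a positive basic $\g$-invariant function $f$, transforming by $\delta^{-1}$, such that
\begin{equation}\label{harm}
\beta\wedge\theta=0,\qquad\text{where }\beta=\ddb f.
\end{equation}
If $\delta$ is trivial, take $f=1$. In general, the transverse Laplacian on basic functions is the restriction of a $U(2)\times U(1)$-invariant elliptic operator on $\hat W$ without zeroth order term. The adjoint of this operator annihilates a positive invariant density. Write this density as the one attached to $f\theta^2$. Integration by parts gives \eqref{harm}.

By Lemma \ref{ubasic}, $\oint\beta\wedge T=\oint f\,\ddb T\neq0$. So $\beta\neq0$, and $\delta$ is nontrivial.

Suppose that $\xi\neq0$ transforms by $\delta$. Then $h=(J\xi)f$ is a basic function on $\X$. Since $\xi f=0$, the form $\iota_\xi\beta$ is a constant multiple of $dh$. By \eqref{harm}, $\beta$ is anti-self-dual on the transversals, so $|\xi|\,|\beta|\leq C|dh|$. Differentiating \eqref{harm} along the real holomorphic field $J\xi$ gives
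\[
\ddb h\wedge\theta=-\beta\wedge\mathcal L_{J\xi}\theta.
\]
Hence $|\tr_\theta\ddb h|\leq C|dh|$ locally on the connected dense open set $\{\xi\neq0\}$. Outside this set $h=0$. So either $h\equiv0$, or $h$ attains a nonzero extremum in this set. By the strong maximum principle, $h$ is constant. Then $\beta=0$, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{three}}
Now $\g=\R^2$ acts with generically Lagrangian orbits on the transversals. Let $W$ be the quotient of $\tilde\X$ by the leaves and the local flows of $\g$. It is the quotient by $U(2)\times U(1)$ of a Galois covering of $\hat W$. So it is a proper metric space, on which $\pi_1(\X)$ acts through a properly discontinuous cocompact group $\Gamma$.

The isotropy algebra of a point acts on the symplectic slice $\C^d$, $d\leq2$, as the full diagonal algebra. So we have the usual toric local models. Thus $W$ is a surface with corners, and $\mu$ maps it locally homeomorphically to a plane, a half-plane or a quadrant. Let $W^\circ$ be its interior, which is connected, and let $\tilde\X^\circ$ be the preimage of $W^\circ$. The complement of $\tilde\X^\circ$ is a divisor.

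\smallskip
\emph{Step 1: convexity.} We adapt the argument for complete Hessian manifolds \cite{Sh}. The fields $J\xi$ commute, frame $TW^\circ$ and are tangent to the strata of $W$. So a trajectory in $W^\circ$ can cease to exist only by leaving every compact subset of $W$. By \eqref{mom} and the Cauchy--Schwarz inequality, a time-one trajectory of $J\xi$ from $x$ to $x'$ has length at most
\begin{equation}\label{len}
C\big(\mu_\xi(x')-\mu_\xi(x)\big)^{1/2}.
\end{equation}

Fix $x\in W^\circ$. Let $V\subset\g$ be the open star-shaped set on which the time-one map $\exp_x:V\to W^\circ$ is defined. Take $y_0,y_1\in V$ and $t_0\leq1$, and suppose that the triangle with vertices $0,ty_0,ty_1$ lies in $V$ for all $t<t_0$. By \eqref{len}, the images of the segments $[ty_0,ty_1]$ have bounded length. So the images of these triangles stay in a compact set, and the triangle for $t_0$ lies in $V$ too. Hence $V$ is convex. It follows that being joined by a trajectory is an equivalence relation with open classes. So $\exp_x$ is onto.

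By \eqref{mom}, $\mu\circ\exp_x=d\varphi$ for a function $\varphi$ with positive definite Hessian. By \eqref{len}, the derivative of $\varphi$ along any ray tends to $+\infty$ at $\p V$. By Legendre duality \cite[\S26]{Ro}, $d\varphi$ maps $V$ diffeomorphically onto an open convex set $P$. Thus $V\cong W^\circ\cong P$.

The local models and the convexity of $P$ show that $\mu$ embeds $W$ as a relatively open subset of $\bar P$. The group $\Gamma$ acts linearly on $P$ and affinely on $V$.

\smallskip
\emph{Step 2: the group $\Gamma$.} By Lemma \ref{delta}, $\Gamma$ is infinite. It acts properly, so $0\notin\mu(W)$. The cone over $P$ is therefore a sector or a half-plane. After passing to a finite cover, $\Gamma$ is a discrete group of triangular matrices with positive eigenvalues.

If $\Gamma$ contains a nontrivial unipotent element, discreteness forces each of its elements to have equal eigenvalues. If not, $\Gamma$ embeds in the diagonal group. So $\Gamma$ is abelian, and it lies in a subgroup isomorphic to $\R^2$ which contains the positive scalars. Hence $\Gamma\cong\Z$ or $\Z^2$.

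\smallskip
\emph{Step 3: the form $u$.} On $\tilde\X^\circ$ there are local transverse coordinates $z=x+iy$, with $y\in V$, in which $\g$ acts by real translations. The local basic $\g$-invariant holomorphic sections of $G$ form a local system of rank one. This local system is trivial. Indeed, $\tilde\X^\circ\to V$ is a fibre bundle with contractible base, and some $u(\xi)$ is a nonzero basic invariant section of $G^{-1}$ along some fibre.

Let $\sigma$ be a generator. By the definition of $\mu$, we may assume that $|\sigma|^2=e^{-\varphi}$. We have $\gamma^*\sigma=c_\gamma\sigma$ for a character $c$ of $\pi_1(\X)$, so $\varphi\circ\gamma=\varphi-\log|c_\gamma|^2$. Since $u$ is $\g$-invariant and $\bp$-closed,
\begin{equation}\label{form}
u=(u_1dz_1+u_2dz_2)\ts\sigma^{-1}\qquad\text{or}\qquad u=\bp\phi\ts\sigma^{-1},
\end{equation}
with constants $u_j$, or with a function $\phi$ on $V$.

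In the second case $\gamma^*d\phi=c_\gamma d\phi$, so $c$ factors through the abelian group $\Gamma$. If $c$ is nontrivial, we can add a constant to $\phi$ so that $\phi\circ\gamma=c_\gamma\phi$ for all $\gamma$. Then $\phi/\sigma$ is a $\pi_1(\X)$-invariant primitive of $u$ on $\tilde\X^\circ$.

\smallskip
\emph{Step 4: $\Gamma\cong\Z^2$ is impossible.} In this case the surface $W^\circ/\Gamma$ is a torus, so $W^\circ=W$. Some element of $\Gamma$ is expanding on $\g$. Its fixed point in the affine plane of $V$ is fixed by all of $\Gamma$, and we take it as the origin. The radial field descends to $V/\Gamma$ and is therefore complete. So $V$ is a cone.

The function $\langle d\varphi(y),y\rangle$ is $\Gamma$-invariant, hence bounded. So $\varphi$ grows at most logarithmically along rays. By convexity, $\langle d\varphi(y),y'\rangle\leq0$ for all $y,y'\in V$. Since $P$ is open, $V$ contains no line. We may thus write $V=\{y_1,y_2>0\}$, with $\Gamma$ diagonal.

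For suitable $m_1,m_2\in\R$, the function $\varphi+m_1\log y_1+m_2\log y_2$ is $\Gamma$-invariant. At a maximum of this function, the positivity of the Hessian of $\varphi$ gives $m_1,m_2>0$. In particular $c$ is nontrivial. So in type $(0,1)$ the form $u$ is exact, by Step 3. In type $(1,0)$, the bounded function $|u|^2$ is comparable to
\[
\big(|u_1|^2y_1^2+|u_2|^2y_2^2\big)\,y_1^{-m_1}y_2^{-m_2},
\]
which forces $u=0$. Both conclusions contradict the choice of $u$.

\smallskip
\emph{Step 5: $\Gamma\cong\Z$ is impossible.} Let a generator $\gamma$ have eigenvalues $\lambda_1,\lambda_2$ on $\g^*$. By Lemma \ref{delta}, neither equals $1$.

Suppose that $\lambda_1>1>\lambda_2$. In eigencoordinates, some monomial $|\mu_1|^a|\mu_2|^b$ with $a,b>0$ is invariant, hence bounded on $P$. But it is unbounded on the midpoints of $\gamma^jv$ and $\gamma^{-j}v$, for generic $v\in P$. So we may assume that $\lambda_1,\lambda_2>1$.

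By cocompactness, $\mu(W)$ is then closed in $\g^*\setminus\{0\}$. Hence $\mu(W)=\bar P\setminus\{0\}$ and $0\in\p P$. The boundary of $W$ consists of two $\gamma$-invariant polygonal arcs. Each edge corresponds to a divisor $\{\zeta=0\}$. It also determines the element $\xi\in\g$ which vanishes on this divisor and rotates $\zeta$ with unit speed.

No edge lies on a line through $0$. Indeed, by convexity such an edge would end at $0$ and so be $\gamma$-invariant. Then $\gamma$ would fix the corresponding $\xi$, which is impossible.

In the local model, $\sigma$ is $\zeta^a$ times a holomorphic frame of $G$. Moreover $\mu_\xi=2a$ on the edge and $\mu_\xi<2a$ on $P$. Since $0\in\bar P$ is not on the line of the edge, $a>0$. Thus $\sigma$ is locally a monomial vanishing along the whole divisor.

In type $(1,0)$, the sections $u_j\sigma^{-1}$ are contractions of $u$ with fields in $\g$. They are holomorphic across the divisor, so $u=0$.

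Now consider type $(0,1)$. We have $|c_\gamma|\neq1$. Otherwise $\varphi$ would descend to $W^\circ/\Gamma$ and tend to $+\infty$ at the boundary. It would then have a critical point, although $0\notin P$. Normalize $\phi$ as in Step 3. Since $\phi$ depends only on $y$, we have $|\p\phi|=|\bp\phi|$. So \eqref{form} gives $|d\phi|\leq C|\sigma|$.

Hence $\phi$ extends continuously to $W$ and is constant on each boundary arc. These constants vanish, because $\phi\circ\gamma=c_\gamma\phi$. Integrating radially from the divisor, we get $|\phi|\leq C|\sigma|$ locally. So $\phi/\sigma$ is bounded, and the equation $\bp(\phi/\sigma)=u$ extends across the divisor. Thus $u$ is exact. This final contradiction proves Theorem \ref{three}, and with it Theorem \ref{main}. \qed

\section{Counterexamples and applications}

The positive part of Theorem \ref{main2} was proved in Section 5. We now construct the counterexamples. We write $\mathbb H$ for the upper half-plane.

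\begin{proof}[Proof of Theorem \ref{main2}(1)]
We use the manifolds of Oeljeklaus and Toma \cite{OT}, with a special group of units. Put $r=n-k$. Let $K$ be a number field with $r$ real and $k$ complex places, and write $\eps^{(j)}$ for the corresponding conjugates of $\eps\in K$. The vectors $x_j=\log|\eps^{(j)}|$, for totally positive units $\eps$, form a lattice in the hyperplane $\sum_{j\leq r}x_j+2\sum_{j>r}x_j=0$.

Since $k\geq2$, this hyperplane contains $r$-planes which are graphs over $(x_1,\dots,x_r)$ and on which $x_{r+1}=\sum_{j\leq r}b_jx_j$ with all $b_j>0$. This is an open condition, so one such plane is spanned by lattice vectors. Let $U\cong\Z^r$ be generated by corresponding units. By \cite{OT},
\[
X=(\mathbb H^r\times\C^k)/(\sO_K\rtimes U)
\]
is a compact complex manifold. Here $\sO_K$ acts by translations and $U$ by multiplications.

Use coordinates $z_j$ on $\mathbb H^r$ and $w_l$ on $\C^k$, and put $e_j=d\bar z_j/\im z_j$. The forms $dz_j,e_j,dw_l,d\bar w_l$ are $\bp$-closed and transform by characters. Their product is a constant multiple of an invariant volume form.

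Put $a=n-p$ and $b=n-q$, so that $1\leq a+b\leq r-1$. Define
\[
u=\begin{cases}dw_1\wedge dz_1\wedge\dots\wedge dz_{a-1}\wedge e_1\wedge\dots\wedge e_b,&a\geq1,\\ d\bar w_1\wedge e_1\wedge\dots\wedge e_{b-1},&a=0.\end{cases}
\]
The character of $u$ has absolute value $\prod_{j\leq r}(\eps^{(j)})^{m_j}$, with all $m_j\geq b_j>0$. So $u$ is a form on $X$ with values in a flat line bundle $N^{-1}$, which carries the metric $\prod(\im z_j)^{-2m_j}$. The curvature of $N$ is
\[
\sum_{j=1}^r m_j\,\frac{i\,dz_j\wedge d\bar z_j}{2(\im z_j)^2},
\]
so $N$ is $k$-positive. The complementary monomial $u'$ is a $\bp$-closed $N$-valued $(p,q)$-form with $\int_Xu\wedge u'\neq0$. Hence $H^q(X,\Omega_X^p\ts N)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
We modify the construction of the Inoue surfaces $S^+$ by adding a ball factor. Heisenberg lattices over number fields were used to generalize these surfaces in \cite{MiO,Pe}.

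Let $\vartheta=2^{1/4}$, $E=\Q(\vartheta)$ and $K=\Q(\sqrt2)$. Let $*$ be the conjugation of $E/K$. Define a group law on $(E\ts\R)\times(K\ts\R)$ by
\[
(v,t)(v',t')=\big(v+v',\ t+t'+(vv'^*-v^*v')/\vartheta\big).
\]
Then $\Lambda=\Z[\vartheta]\times\Z[\sqrt2]$ is a cocompact lattice. Write $v=(a,b,c)\in\R^2\times\C$, using the embeddings $\vartheta\mapsto\vartheta,-\vartheta,i\vartheta$, and write $t=(t_1,t_2)$. The cocycle in the group law becomes $\vartheta^{-1}(ab'-ba',\,2\im c\bar c')$.

Let $\mathbb S=\{(z_0,z):y:=\im z_0-|z|^2>0\}$ be the Siegel model of the $2$-ball. A direct computation shows that the group acts on $\mathbb H\times\C\times\mathbb S$ by
\begin{align*}
(\tau,w)&\mapsto\big(\tau+a,\ w+b\tau+\tfrac12ab-\tfrac12\vartheta t_1\big),\\
(z_0,z)&\mapsto\big(z_0+2i\bar cz+i|c|^2+\vartheta t_2,\ z+c\big).
\end{align*}
The action is simply transitive on the level sets of $(\im\tau,y)$.

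Let $U\cong\Z^2$ be the group of units $\eps=(\alpha,\beta,\lambda)$ of $\Z[\vartheta]$ with $\alpha,\beta>0$. It acts by
\[
(\tau,w,z_0,z)\mapsto(\alpha\tau,\ \alpha\beta w,\ |\lambda|^2z_0,\ \lambda z).
\]
This map conjugates $(v,t)$ to $(\eps v,\eps\eps^*t)$, so it normalizes $\Lambda$. By Dirichlet's theorem, the pairs $(\log\alpha,\log|\lambda|^2)$ form a lattice in $\R^2$. Hence $\Lambda\rtimes U$ acts freely, properly and cocompactly. The quotient is a compact complex fourfold $X$.

The form $d\tau\wedge dz$ transforms by the character $\alpha\lambda$. It is a nonzero section of $\Omega^2_X\ts N^{-1}$, where the flat bundle $N^{-1}$ carries the metric $(\im\tau)^{-2}y^{-1}$. The curvature of $N$ is $-\ddb(2\log\im\tau+\log y)$, the pull-back of a K\"ahler form on $\mathbb H\times\mathbb S$. So $N$ is $1$-positive, and $H^4(X,\Omega_X^2\ts N)\neq0$ by Serre duality.

For $n>4$, take $X\times\mathbb P^{n-4}$ with the $1$-positive bundle $N\boxtimes\sO(n-3)$. The K\"unneth formula gives a nonzero group in bidegree $(n-2,4)$.
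\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Apply Theorem \ref{main} with $\Delta=0$. Moishezon manifolds are in class $\mathcal C$. The equality $b_1(X)=2\dim H^0(X,d\sO_X)$ holds if $b_1(X)=0$, and also if the $\p\bp$-lemma holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
As in \cite{HLWY}, take $N=F-\sum(1+\lfloor c_i\rfloor)D_i$ and $a_i=1+\lfloor c_i\rfloor-c_i$. Then $N+\Delta=F-\sum c_iD_i$, and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} L. Ahlfors and L. Bers, Riemann's mapping theorem for variable metrics, Ann. of Math. 72 (1960).
\bibitem{Al} J. A. \'Alvarez L\'opez, The basic component of the mean curvature of Riemannian foliations, Ann. Global Anal. Geom. 10 (1992).
\bibitem{AK} J. A. \'Alvarez L\'opez and Y. A. Kordyukov, Long time behavior of leafwise heat flow for Riemannian foliations, Compositio Math. 125 (2001); Corollary 1.3 in arXiv:dg-ga/9612010.
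\bibitem{AMPW} D. Arapura, K. Matsuki, D. Patel and J. W{\l}odarczyk, A Kawamata--Viehweg type formulation of the logarithmic Akizuki--Nakano vanishing theorem, Math. Z. (2023).
\bibitem{Ba} W. L. Baily, The decomposition theorem for V-manifolds, Amer. J. Math. 78 (1956).
\bibitem{BB} E. Bedford and D. Burns, Holomorphic mapping of annuli in $\C^n$ and the associated extremal function, Ann. Scuola Norm. Sup. Pisa 6 (1979).
\bibitem{BM} E. Bierstone and P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, Invent. Math. 128 (1997).
\bibitem{Can} A. Candel, Uniformization of surface laminations, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).
\bibitem{Car} Y. Carri\`ere, Feuilletages riemanniens \`a croissance polyn\^omiale, Comment. Math. Helv. 63 (1988).
\bibitem{Co} A. Connes, A survey of foliations and operator algebras, Proc. Sympos. Pure Math. 38 (1982).
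\bibitem{De82} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\bp$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).
\bibitem{De85} J.-P. Demailly, Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie, Ann. Inst. Fourier 35 (1985).
\bibitem{De} J.-P. Demailly, Complex Analytic and Differential Geometry, online book.
\bibitem{DP} J.-P. Demailly and M. P\u aun, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, Ann. of Math. 159 (2004).
\bibitem{DiP} S. Dinew and D. Popovici, $m$-positivity and regularisation, arXiv:2510.25639.
\bibitem{Fu} A. Fujiki, Closedness of the Douady spaces of compact K\"ahler spaces, Publ. RIMS 14 (1978).
\bibitem{Ga} P. Gauduchon, Le th\'eor\`eme de l'excentricit\'e nulle, C. R. Acad. Sci. Paris 285 (1977).
\bibitem{Gh} \'E. Ghys, Sur l'uniformisation des laminations paraboliques, in Integrable Systems and Foliations, Birkh\"auser, 1997.
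\bibitem{Gi} J. Girbau, Sur le th\'eor\`eme de Le Potier d'annulation de la cohomologie, C. R. Acad. Sci. Paris 283 (1976).
\bibitem{HLWY} C. Huang, K. Liu, X. Wan and X. Yang, Logarithmic vanishing theorems on compact K\"ahler manifolds I, arXiv:1611.07671.
\bibitem{LMPQZ} Z. Li, X. Meng, K. Pang, C. Qing and X. Zhou, A logarithmic Bogomolov--Sommese vanishing theorem on compact K\"ahler manifolds, arXiv:2609.01965.
\bibitem{Liu} J. Liu, The $J$-equation at the birational minimal slope, arXiv:2609.28411.
\bibitem{LWY} K. Liu, X. Wan and X. Yang, Logarithmic vanishing theorems for effective $q$-ample divisors, arXiv:1807.07478.
\bibitem{MO} K. Matsuki and M. Olsson, Kawamata--Viehweg vanishing as Kodaira vanishing for stacks, Math. Res. Lett. 12 (2005).
\bibitem{MiO} C. Miebach and K. Oeljeklaus, Compact complex non-K\"ahler manifolds associated with totally real reciprocal units, arXiv:2101.00944.
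\bibitem{Mo} P. Molino, Riemannian Foliations, Birkh\"auser, 1988.
\bibitem{No} Y. Norimatsu, Kodaira vanishing theorem and Chern classes for $\p$-manifolds, Proc. Japan Acad. 54 (1978).
\bibitem{OT} K. Oeljeklaus and M. Toma, Non-K\"ahler compact complex manifolds associated to number fields, Ann. Inst. Fourier 55 (2005).
\bibitem{Pe} D. Petcu, A generalization of Inoue surfaces $S^+$, arXiv:2406.05445.
\bibitem{Po} D. Popovici, A twisted adiabatic limit approach to vanishing theorems for complex line bundles, arXiv:2406.06286.
\bibitem{Ro} R. T. Rockafellar, Convex Analysis, Princeton University Press, 1970.
\bibitem{Sh} H. Shima, The Geometry of Hessian Structures, World Scientific, 2007.
\bibitem{Siu} Y.-T. Siu, Complex-analyticity of harmonic maps, vanishing and Lefschetz theorems, J. Differential Geom. 17 (1982).
\bibitem{Wa} Y. Watanabe, $L^2$-type Dolbeault isomorphisms and vanishing theorems for logarithmic sheaves twisted by multiplier ideal sheaves, arXiv:2211.10077.
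\bibitem{Zh} L. Zhang, A numerical vanishing theorem for nef vector bundles, arXiv:2612.28740.
\bibitem{Zo} Y. Zou, Logarithmic Akizuki--Nakano vanishing theorems on weakly pseudoconvex K\"ahler manifolds, arXiv:2201.11458.
\end{thebibliography}
\end{document}
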